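\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conv}{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\hG}{\hat{G}}
\newcommand{\hV}{\hat{V}}
\newcommand{\hfg}{\hat{\fg}}
\newcommand{\hfu}{\hat{\fu}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ao}{\mathcal{A}_0}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\n}{\nabla}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
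\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Minimal $K$-types for flat $G$-bundles]{An elementary proof of the minimal $K$-type theorem for flat $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fundamental strata serve as leading terms for formal flat $G$-bundles, where $G$ is a reductive group. A theorem of Bremer and Sage asserts that they always exist, that they have the least possible depth, and that this depth vanishes exactly for regular singular bundles. The original proof combines results of Moy and Prasad with a separate theory for flat vector bundles.

In this paper, we give a short proof that needs neither. A trace identity shows that a nilpotent leading term of positive depth can be improved. The growth of the iterates of the connection shows that a nonnilpotent one cannot. We recover the full theorem, including the assertions about optimal points and depth zero, together with the usual descriptions of the slope.
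\end{abstract}

\maketitle

\section{Introduction}

Moy and Prasad attached a depth to each irreducible admissible representation of a $p$-adic reductive group by testing it against filtrations indexed by the Bruhat-Tits building~\cite{MP}. For a differential equation over a field of Laurent series, the corresponding invariant is the slope of Katz~\cite{Ka,De}. If the matrix of the equation has a nonnilpotent leading coefficient, the slope can be read off from the order of the pole. When the slope is not an integer, however, no trivialization has this property.

Bremer and Sage removed this obstruction by allowing the leading term to be taken with respect to any Moy-Prasad filtration~\cite{BS}. Such a leading term is called a \emph{stratum}, and a nondegenerate one is called \emph{fundamental}. Their main theorem, recalled as Theorem~\ref{main} below, provides a fundamental stratum in every formal flat $G$-bundle. It also shows that this stratum has minimal depth and that the depth detects irregularity.

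The proof in~\cite{BS} has several layers. Strata are improved and compared by means of the Hilbert-Mumford criterion and \cite[Propositions 4.3, 6.3, 6.4]{MP}. These concern the coadjoint action, so they are supplemented by estimates for gauge transformations \cite[Lemmas 3.3, 4.7]{BS}. The link with irregularity is made by pushing strata forward to $\GL_n$ and quoting the theorem for vector bundles \cite[Theorem 4.10]{BS1}, which must first be extended from lattice chains to arbitrary points of the building \cite[Appendix A]{BS}.

The purpose of this paper is to replace all of these ingredients by two pieces of linear algebra. Let $D$ be the connection contracted with $z\frac{d}{dz}$, and let $X$ be its leading term, of degree $-r<0$, in a Moy-Prasad grading.
\begin{itemize}
\item If $X$ is nilpotent, it is orthogonal to its centralizer under a trace form. Hence $X=[H,X]$ with $H$ of degree zero. Moving the base point in the direction determined by $H$ lowers the depth. The one gauge transformation needed preserves the grading, so there is no error term to estimate.
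\item If $X$ is not nilpotent, then $D^n$ has leading term $X^n\ne0$. Thus $r$ is the rate at which the iterates of $D$ create poles. This rate does not depend on the grading or the trivialization, which gives minimality and irregularity at once.
\end{itemize}
The same displacement of the base point also settles depth zero. Apart from the definitions, the proof of Theorem~\ref{main} uses only textbook facts about algebraic groups and affine Weyl groups. It does not even need two points of the building to lie in a common apartment.

The theorems are those of Bremer and Sage, and the individual ideas have a history. The plan of minimizing over optimal points and then displacing the base point is due to Moy and Prasad \cite[\S6]{MP}; see \cite[\S3.1]{Ya} for a recent account of the displacement, based on the Hilbert-Mumford criterion. From~\cite{BS} we take the use of this plan for connections, the grading operator $z\frac{d}{dz}+x$, the statement of Lemma~\ref{contain}, and the idea of changing the point within an alcove in depth zero. The trace argument is the first step in a standard proof of the Jacobson-Morozov theorem. That theorem has been applied to graded Lie algebras by Vinberg~\cite{Vi}, to Moy-Prasad quotients by DeBacker~\cite{DB}, and to connections by Babbitt and Varadarajan~\cite{BV}. Measuring irregularity by iterating $D$ goes back to Katz. Our contribution is the observation that these elementary steps suffice when they are applied directly to the graded leading term.

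There are two other routes to a nonnilpotent leading term, both over a ramified cover. One is the reduction theory of~\cite{BV}, which proceeds by induction on centralizers and nilpotent orbits; see \cite{FH} and, for a parahoric version, \cite{HHSZ}. The other, due to Chen and Kamgarpour~\cite{CK}, rests on the existence of oper structures~\cite{FZ}. We use neither, and we obtain such a leading term as Corollary~\ref{ramified}.

\section{Preliminaries and main results}

We follow the definitions of~\cite{BS}, with all one-forms divided by $\frac{dz}{z}$. Let $k$ be algebraically closed of characteristic $0$, and put $F=k(\!(z)\!)$, $\fo=k[\![z]\!]$ and $\tau=z\frac{d}{dz}$. Let $G\neq1$ be a connected reductive group over $k$. (The trivial group has no fundamental strata.) Fix a maximal torus $T$ with root system $\Phi$, and write $\fg=\bigoplus_{\alpha\in\Phi\cup\{0\}}\fu_\alpha$ with $\fu_0=\ft$. We set $\hG=G(F)$, and $\hV=V\otimes_kF$ for a $k$-vector space $V$. Representations of $G$ are finite-dimensional, and we call one \emph{faithful} if $\fg$ acts faithfully on it.

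\subsection{Flat $G$-bundles}

A formal flat $G$-bundle $(\sG,\n)$ is a principal $G$-bundle on $\operatorname{Spec}F$ with a connection. Each representation $V$ yields an $F$-vector space $V_\sG$ with a differential operator $D=\n_\tau$. The bundle is trivializable. A trivialization $\phi$ identifies $V_\sG$ with $\hV$ and $D$ with $\tau+A_\phi$, where $A_\phi\in\hfg$ does not depend on $V$. For $g\in\hG$,
\begin{equation}\label{gauge}
\tau+A_{g\phi}=g(\tau+A_\phi)g^{-1}.
\end{equation}
One calls $V_\sG$ \emph{regular singular} if $D$ preserves an $\fo$-lattice in it. The flat $G$-bundle is regular singular if every $V_\sG$ is, and \emph{irregular singular} otherwise.

\subsection{Moy-Prasad filtrations}

The standard apartment is $\Ao=X_*(T)\otimes\R$. Its rational points form $\ft_\Q=X_*(T)\otimes\Q\subset\ft$.

\begin{conv}
As in~\cite{BS}, irrational base points are allowed only when $\R\subset k$. Thus a base point $x\in\Ao$ is always an element of $\ft$.
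\end{conv}

A \emph{monomial} in $\hV$ is a vector $z^me$, where $e\in V$ is a weight vector. If $e$ has weight $\chi$, the \emph{$x$-degree} of $z^me$ is $\chi(x)+m$. Let $\hV_x(s)$ be the $k$-span of the monomials of $x$-degree $s$. It is finite-dimensional, and $\hfg_x(s')\hV_x(s)\subset\hV_x(s+s')$. Moreover,
\begin{equation}\label{euler}
\tau+x\ \text{ acts on }\hV_x(s)\text{ as multiplication by }s.
\end{equation}
Let $v_x(w)$ be the least $x$-degree occurring in $w\in\hV$, with $v_x(0)=\infty$. The Moy-Prasad filtration consists of the lattices $\hV_{x,s}=\{v_x\ge s\}$, and one sets $\hV_{x,s+}=\{v_x>s\}$. For $Y=\sum Y_\alpha\in\hfg$ with $Y_\alpha\in\hfu_\alpha$, we have
\begin{equation}\label{val}
v_x(Y)=\min_{\alpha\in\Phi\cup\{0\}}\bigl(\alpha(x)+\ord_zY_\alpha\bigr).
\end{equation}
The parahoric subgroup $\hG_x$ is generated by $T(\fo)$ and the elements $\exp Y$ with $Y\in\hfu_\alpha\cap\hfg_{x,0}$, $\alpha\in\Phi$.

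The building $\B(\hG)$ is the union of the $\hG$-translates of $\Ao$, and filtrations and parahoric subgroups are extended to it equivariantly~\cite{Ti,MP}. The normalizer of $T$ in $\hG$ acts on $\Ao$ through $\Waff=X_*(T)\rtimes W$, where $W$ is the Weyl group. Twisting by $\sG$ gives the building $\B(\Aut\sG)$, whose points define filtrations on the spaces $V_\sG$. Each of its points is carried into $\Ao$ by some trivialization, and we use the same letter for the point and its image.

The \emph{affine roots} are the functions $\alpha+m$ on $\Ao$, with $\alpha\in\Phi$ and $m\in\Z$. Their zero sets cut $\Ao$ into alcoves, which $\Waff$ permutes transitively. Fix an alcove $C$, and let $\Sigma$ be the finite set of affine roots taking values in $[0,1]$ on $\bar C$. For each nonempty $\Xi\subset\Sigma$, fix any rational point $x_\Xi\in\bar C$ maximizing $\min_{\psi\in\Xi}\psi$ on $\bar C$. These are the \emph{optimal points}. If $G$ is a torus, then $C=\Ao$, and we take the origin as the optimal point.

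\subsection{Strata}

Fix a nondegenerate invariant symmetric form $\langle\,,\rangle$ on $\fg$. The pairing $\Res\langle\,,\rangle\frac{dz}{z}$ identifies $(\hfg_{x,r}/\hfg_{x,r+})^\vee$ with $\hfg_{x,-r}/\hfg_{x,-r+}$, compatibly with the action of $\hG_x$.

\begin{defn}
A \emph{stratum} of depth $r\in\R_{\ge0}$ is a triple $(x,r,\beta)$ with $x\in\B(\hG)$ and $\beta\in(\hfg_{x,r}/\hfg_{x,r+})^\vee$. A \emph{representative} of $\beta$ is an element of the corresponding coset in $\hfg_{x,-r}$. The stratum is \emph{fundamental} if $\beta$ is semistable, that is, if $0$ is not in the Zariski closure of $\hG_x\cdot\beta$.
\end{defn}

The same definition applies at points of $\B(\Aut\sG)$, with $\fg_\sG$ in place of $\hfg$. A trivialization identifies the two kinds of strata.

\begin{defn}\label{containdef}
The flat $G$-bundle $(\sG,\n)$ \emph{contains} $(x,r,\beta)$ if a representative $X$ of $\beta$ satisfies
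\[
(D-i-X)(V_\sG)_{x,i}\subset(V_\sG)_{x,(i-r)+}
\]
for all representations $V$ and all real $i$ (all rational $i$ if $\R\not\subset k$).
\end{defn}

\subsection{Main theorems}

Our main object is to prove the following result, which is \cite[Theorem 2.14]{BS}.

\begin{thm}\label{main}
Let $(\sG,\n)$ be a formal flat $G$-bundle. It contains a fundamental stratum $(x,r,\beta)$ such that some trivialization carries $x$ to an optimal point; in particular, $x$ is rational. The depth $r$ is rational, and $r>0$ if and only if $(\sG,\n)$ is irregular singular. If $(y,r',\beta')$ is any stratum contained in $(\sG,\n)$, then:
\begin{enumerate}
\item $r'\ge r$, with equality if $(y,r',\beta')$ is fundamental;
\item if $(\sG,\n)$ is irregular singular, $(y,r',\beta')$ is fundamental exactly when $r'=r$.
\end{enumerate}
\end{thm}

The number $r$ is the \emph{slope} of $(\sG,\n)$. The companion results \cite[Theorems 2.15, 2.17, Proposition 2.20]{BS} will follow in a few lines each.

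Two strata of depth $r$ are \emph{associates} if they have $\hG$-conjugates based at points $x,y\in\Ao$, with representatives $X,X'$, such that
\begin{equation}\label{assoceq}
(x+X+\hfg_{x,-r+})\cap(y+X'+\hfg_{y,-r+})\ne\emptyset.
\end{equation}
This is \cite[Definition 3.10]{BS} written in the standard apartment, where the correction term $\delta_{x,y}$ of that definition is $x-y$.

\begin{thm}\label{assoc}
Strata of equal depth contained in $(\sG,\n)$, read in any two trivializations, are associates. This applies in particular to any two fundamental strata.
\end{thm}

The Katz slope of a regular singular $V_\sG$ is $0$. Otherwise, it is the number $s>0$ for which $ns+\min_j v(D^ne_j)$ is bounded in $n$. Here $\{e_j\}$ is any basis, and $v$ is the valuation defined by any lattice \cite[II.1.9]{De}.

\begin{thm}\label{slope}
The slope of $(\sG,\n)$ equals each of the following:
\begin{enumerate}
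\item the least depth of a stratum contained in $(\sG,\n)$;
\item the least depth of such a stratum based at an optimal point;
\item the largest Katz slope of the bundles $V_\sG$;
\item the largest Katz slope of $V_\sG$ for $V$ the adjoint representation or a character.
\end{enumerate}
\end{thm}

Finally, the slope agrees with the one proposed by Frenkel and Gross~\cite{FG}.

\begin{cor}\label{ramified}
For some $b\ge1$, the pullback of $(\sG,\n)$ to $k(\!(u)\!)$, $u^b=z$, has a connection matrix $\sum_{i\ge-n}M_iu^i\frac{du}{u}$ with $n\ge0$, $M_i\in\fg$ and $M_{-n}$ nonnilpotent. For any such matrix, the slope of $(\sG,\n)$ is $n/b$.
\end{cor}

\section{Moy-Prasad gradings and strata}

The two lemmas of this section do not involve a connection.

\subsection{Fundamental strata}

For $x\in\Ao$, let $L_x\subset\hG_x$ be the subgroup generated by $T(k)$ and the elements $\exp Y$ with $Y\in\hfu_\alpha\cap\hfg_x(0)$, $\alpha\in\Phi$. It lies in $G(k[z,z^{-1}])$ and preserves every $\hV_x(s)$. Each generator of $\hG_x$ is the product of a generator of $L_x$ and an element acting trivially on $\hfg_{x,s}/\hfg_{x,s+}$. Hence the $\hG_x$-orbits in this quotient are the $L_x$-orbits in $\hfg_x(s)$.

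\begin{lem}\label{nilp}
Let $X\in\hfg_x(s)$, and let $V$ be faithful. The following are equivalent:
\begin{enumerate}
\item[(a)] $0$ lies in the Zariski closure of $\Ad(L_x)X$;
\item[(b)] $X$ is nilpotent on $\hV$;
\item[(c)] there are $g\in L_x$ and $\lambda\in\ft_\Q$ such that $\alpha(\lambda)=1$ for every weight $\alpha$ occurring in $\Ad(g)X$.
\end{enumerate}
\end{lem}

\begin{proof}
If (c) holds, choose $n>0$ such that $n\lambda$ is a cocharacter. Its value at $t$ multiplies $\Ad(g)X$ by $t^n$, which gives (a). The characteristic polynomial on $\hV$ is constant on the closure of an orbit, so (a) implies (b).

Assume (b). The invariant form $\Tr_{\hV}(YZ)$ on the $F$-vector space $\hfg$ is nondegenerate.\footnote{It is positive definite on $\ft_\Q$. It pairs $\fu_\alpha$ only with $\fu_{-\alpha}$, and $2\Tr(e_\alpha f_\alpha)=\Tr(h_\alpha^2)\ne0$ for the $\mathfrak{sl}_2$-triple of a root $\alpha$.} If $Z$ commutes with $X$, then $XZ$ is nilpotent and has trace zero. Therefore
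\[
X\in(\ker\ad X)^\perp=\operatorname{im}(\ad X),
\]
say $X=[H,X]$. Comparing components of degree $s$, we may take $H\in\hfg_x(0)$.

It remains to move $H$ into $\ft$. Evaluation at $z=1$ is injective on $\hfg_x(s)$, since each weight occurs there with at most one power of $z$. It maps $L_x$ onto the subgroup $K\subset G$ generated by $T$ and the root groups with $\alpha(x)\in\Z$. This subgroup is closed and connected, and $H(1)\in\Lie K$. The semisimple part $h\in\Lie K$ of $H(1)$ still satisfies $[h,X(1)]=X(1)$. A semisimple element of $\Lie K$ is tangent to a torus, and the maximal tori of $K$ are conjugate to $T$ \cite[11.8, 11.3]{Bo}. So there is $g\in L_x$ with $h'=\Ad(g(1))h\in\ft$.

Now $[h',\Ad(g)X]=\Ad(g)X$, because this holds at $z=1$. In other words, $h'$ solves the equations $\alpha(\lambda)=1$ in (c). They are linear with integer coefficients, so they also have a rational solution.
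\end{proof}

\subsection{Optimal points}

Let $P\subset\Ao$ be the set of $\Waff$-translates of the optimal points. There are finitely many optimal points, so $P\subset\frac1NX_*(T)$ for some $N\geq1$. Every closed alcove contains at least two points of $P$. Indeed, $x_{\{\psi\}}\ne x_{\{1-\psi\}}$ for any $\psi\in\Sigma$, while $P=X_*(T)$ if $G$ is a torus.

\begin{lem}\label{optimal}
Given $Y\in\hfg$ and $x\in\Ao$, there is $p\in P$ with $v_p(Y)\ge v_x(Y)$.
\end{lem}

\begin{proof}
Assume $Y\ne0$. By~\eqref{val}, the function $f(y)=v_y(Y)$ is a minimum of finitely many affine roots and integer constants. This class of functions is stable under $\Waff$, so it suffices to show that the maximum of such an $f$ on $\bar C$ is attained at an optimal point.

Write $f=\min_j(n_j+\psi_j)$ with $n_j\in\Z$ and $\psi_j\in\Sigma\cup\{0\}$. Put $n=\min_jn_j$ and $\Xi=\{\psi_j\mid n_j=n\}$. On $\bar C$ we have $0\le\psi_j\le1$, and hence $f=n+\min_{\psi\in\Xi}\psi$. This is constant if $0\in\Xi$, and is largest at $x_\Xi$ otherwise.
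\end{proof}

\section{Flat $G$-bundles and fundamental strata}

Fix a formal flat $G$-bundle $(\sG,\n)$.

\subsection{Containment of strata}

We first translate Definition~\ref{containdef} into coordinates; compare \cite[Proposition 4.3]{BS}.

\begin{lem}\label{contain}
Suppose that $\phi$ carries $x$ into $\Ao$. Then $(\sG,\n)$ contains $(x,r,\beta)$ if and only if $A_\phi-x$ is a representative of $\beta$.
\end{lem}

\begin{proof}
Let $X$ represent $\beta$, and put $Y=A_\phi-x-X$. Then $D-i-X=(\tau+x-i)+Y$, and the first summand maps $\hV_{x,i}$ into $\hV_{x,i+}$ by~\eqref{euler}. Thus containment means that $Y\hV_{x,i}\subset\hV_{x,(i-r)+}$ for all $V$ and $i$. This holds if $v_x(Y)>-r$. Otherwise it fails on any weight vector, in a faithful $V$, that is not killed by the lowest homogeneous component of $Y$.
\end{proof}

The element $x\in\ft$ has degree $0$. So the pair $(\phi,x)$ supports a stratum of depth $r$ contained in $(\sG,\n)$ exactly when
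\[
r\ \ge\ d(\phi,x):=\max\{0,-v_x(A_\phi)\}.
\]
We call the component $X$ of $A_\phi-x$ in $\hfg_x(-r)$ the \emph{leading term} of this stratum. By Lemma~\ref{nilp}, the stratum is fundamental if and only if $X$ is nonnilpotent in one, or equivalently every, faithful representation.

\subsection{Iterates and irregular singularity}

\begin{lem}\label{growth}
Let $(\phi,x)$ support a stratum of depth $r$ with leading term $X$, and let $V$ be a representation. Then
\begin{equation}\label{growtheq}
v_x(D^nw)\ge v_x(w)-nr\qquad(w\in\hV,\ n\ge0).
\end{equation}
Suppose that $r>0$ and that $X$ is not nilpotent on $\hV$. Then any weight basis of $V$ contains a vector $e$ such that equality holds for all $n$ and all $w=z^me$. Moreover, $V_\sG$ is irregular singular.
\end{lem}

\begin{proof}
Write $D=X+(\tau+x)+(A_\phi-x-X)$. The second summand does not lower $v_x$, and the third lowers it by less than $r$. This gives~\eqref{growtheq}. If $r>0$ and $w\in\hV_x(s)$, it also gives
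\[
D^nw\in X^nw+\hV_{x,(s-nr)+},\qquad X^nw\in\hV_x(s-nr).
\]
If the $F$-linear map $X$ is not nilpotent, some basis vector $e$ is killed by no power of $X$, and equality follows. Finally, any lattice contains some $z^me$, and $v_x$ is bounded below on a lattice. Hence no lattice is stable under $D$.
\end{proof}

\begin{cor}\label{compare}
If $(\sG,\n)$ contains a fundamental stratum $(x,r,\beta)$, then every stratum $(y,r',\beta')$ contained in it has $r'\ge r$. Moreover, $(\sG,\n)$ is irregular singular if and only if $r>0$.
\end{cor}

\begin{proof}
If $r=0$, then $D$ preserves each lattice $\hV_{x,0}$, and the inequality is trivial. Let $r>0$, and take $V$ faithful. By Lemma~\ref{growth}, $V_\sG$ is irregular singular and contains a vector $e$ with
\[
v_x(D^ne)=v_x(e)-nr,\qquad v_y(D^ne)\ge v_y(e)-nr'.
\]
Here $v_x$ and $v_y$ are viewed as functions on $V_\sG$, each through its own trivialization. Their difference is bounded on nonzero vectors, since any two lattices are commensurable. Letting $n\to\infty$ gives $r'\ge r$.
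\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{optimal}, each $d(\phi,x)$ is at least $d(\phi,p)$ for some $p\in P$, and $d(\phi,p)\in\frac1N\Z_{\ge0}$. Hence the strata contained in $(\sG,\n)$ have a least depth $r$. It is rational and is attained at a point of $P$.

Suppose that a pair $(\phi,x)$, with $x\in\Ao$, supports a nonfundamental stratum of depth $r$. Apply Lemma~\ref{nilp}(c) to its leading term to obtain $g$ and $\lambda$. Since $g$ preserves the grading, it commutes with $\tau+x$. Thus~\eqref{gauge} becomes
\[
A_{g\phi}-x=\Ad(g)(A_\phi-x).
\]
Replace $\phi$ by $g\phi$, and put $B=A_\phi-x$. Then $v_x(B)\ge-r$, and each monomial of $B$ of $x$-degree $-r$ has a weight $\alpha$ with $\alpha(\lambda)=1$. Let $y=x+\epsilon\lambda$ with $\epsilon>0$ small and rational. In the finite minimum~\eqref{val} for $B$, the terms equal to $-r$ at $x$ increase by $\epsilon$, and the others stay above $-r$. Therefore
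\begin{equation}\label{improve}
v_y(B)>-r.
\end{equation}

If $r>0$, this gives $v_y(A_\phi)>-r$, so $d(\phi,y)<r$. This contradicts the choice of $r$. Hence every stratum of depth $r$ contained in $(\sG,\n)$ is fundamental in this case.

If $r=0$, choose a closed alcove containing $y$, and a point $p\in P$ in it with $p\ne x$. An affine root which is positive at $y$ is nonnegative at $p$, so~\eqref{improve} gives $v_p(B)\ge0$. Thus $(\phi,p)$ supports a stratum of depth $0$. Its leading term is $(x-p)+B_0$, where $B_0$ is the component of $B$ of $p$-degree $0$. By~\eqref{improve}, every weight $\alpha$ in $B_0$ has $\alpha(y-p)>0$. Order a weight basis of a faithful representation by the values of the weights on $y-p$. Then $B_0$ is strictly triangular, while $x-p$ is diagonal and nonzero. So this stratum is fundamental.

In both cases there is a fundamental stratum of depth $r$ at a point of $P$. Changing the trivialization by an element of the normalizer of $T$ makes this point optimal. Statement (1) and the criterion for irregularity follow from Corollary~\ref{compare}. Statement (2) follows from (1) and the case $r>0$ above.
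\end{proof}

\begin{rmk}
The proof is effective. Start with any $\phi$ and any $x\in P$. While $d(\phi,x)$ is positive and the leading term of that depth is nilpotent, apply Lemma~\ref{nilp} and then maximize $v_p(A_\phi)$ over the points $p\in P$ in a closed alcove containing $x+\epsilon\lambda$. Each round lowers $d(\phi,x)$ by at least $1/N$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{assoc}]
This argument is the one in~\cite{BS}. Two points of the building lie in a common apartment~\cite{Ti}, so one trivialization $\phi$ carries both base points into $\Ao$. By Lemma~\ref{contain}, $A_\phi$ belongs to both cosets in~\eqref{assoceq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slope}]
Parts (1) and (2) are contained in Theorem~\ref{main}. Let $X$ be the leading term of a fundamental stratum, of depth $r$. Computing in a weight basis, we see from Lemma~\ref{growth} that the Katz slope of $V_\sG$ is at most $r$. It equals $r$ if $r=0$ or if $X$ is not nilpotent on $\hV$. The direct sum of $\fg$ and a basis of the character group of $G$ is faithful, so $X$ is not nilpotent on one of these summands. This proves (3) and (4).
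\end{proof}

\begin{proof}[Proof of Corollary~\ref{ramified}]
Let $(\phi,x)$, with $x$ rational, support a fundamental stratum of depth $r$ and leading term $X$. Since $u\frac{d}{du}=b\tau$, the pullback has matrix $bA_\phi\frac{du}{u}$. At the point $bx$ it contains a stratum of depth $br$ with leading term $bX$, so its slope is $br$. A matrix of the stated form is the same thing as a fundamental stratum of depth $n$ at the origin, and so it forces $n=br$. One exists as soon as $bx\in X_*(T)$, because $\Waff$ then moves $bx$ to the origin.
\end{proof}

\section{Examples}

We illustrate the two cases of the proof for $G=\SL_2$. Let $e,h,f$ be the standard basis of $\fg$, and let $\alpha$ be the root of $e$.

\begin{exam}
Let $A_\phi=z^{-2}e-z^{-1}h-f$. This matrix is nilpotent, so its eigenvalues say nothing about the slope. It is homogeneous of degree $-1$ at $x=h/2$. The element $g=\exp(-zf)\in L_x$ conjugates it to $z^{-2}e$, and we may take $\lambda=h/2$. We find
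\[
A_{g\phi}=x+\Ad(g)(A_\phi-x)=z^{-2}e+zf.
\]
At $x+\epsilon\lambda$, the two monomials have degrees $-1+\epsilon$ and $-\epsilon$. For $\epsilon=\frac12$, the leading term is all of $A_{g\phi}$, and its square is the scalar $z^{-1}$. The slope is therefore $\frac12$.
\end{exam}

\begin{exam}
Let $A_\phi=e$. The stratum of depth $0$ at the origin has leading term $e$. It has minimal depth but is not fundamental, so irregularity is needed in Theorem~\ref{main}(2). At any base point $p$ with $0<\alpha(p)\le1$, the leading term of depth $0$ is $-p$, and the stratum is fundamental.
\end{exam}

\end{document}
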